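\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp well-posedness for the $L^2$-critical gZK equation in 3D]{The sharp range of well-posedness for the $L^2$-critical generalized Zakharov--Kuznetsov equation in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zakharov--Kuznetsov equation, well-posedness, ill-posedness, low regularity}
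\subjclass[2020]{Primary: 35Q53. Secondary: 35B30}

\begin{abstract}
We show that the three-dimensional $L^2$-critical generalized Zakharov--Kuznetsov equation is locally well-posed in $H^s(\R^3)$, with a flow that is uniformly continuous on bounded sets, if and only if $1/4\le s<29/6$. For $s<1/4$ uniform continuity fails even for small data, so the scaling index $s=0$ cannot be approached. For $s\ge 29/6$ there are arbitrarily small test functions for which no solution exists. Well-posedness was previously known for $3/4<s<1$, and in a weaker sense for $1\le s<2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the real solutions of the initial value problem (IVP)
\begin{equation}\label{ivp}
\begin{cases}
\partial_t u+\partial_x\Delta u+\partial_x(u^{7/3})=0, & (x,y)\in\R\times\R^2,\ t\in\R,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
where $u^{7/3}=|u|^{4/3}u$. This is the case $d=3$, $k=4/3$ of the generalized Zakharov--Kuznetsov equation
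\[
\partial_tu+\partial_x\Delta u+\partial_x(u^{k+1})=0\quad\text{on }\R^d\times\R,
\]
which for $k=1$ describes ion-acoustic waves in a magnetized plasma \cite{ZK}. The mass and the energy of \eqref{ivp} are
\[
M(u)=\int_{\R^3}u^2,\qquad E(u)=\int_{\R^3}\Big(|\nabla u|^2-\frac35|u|^{10/3}\Big).
\]
The symmetry $u\mapsto\lambda^{3/2}u(\lambda x,\lambda y,\lambda^3t)$ preserves the mass. Scaling therefore suggests a local theory in $H^s(\R^3)$ down to $s=0$.

For integer powers in three dimensions, the whole subcritical range has been reached. When $k=1$, the results of Linares and Saut \cite{LS}, Ribaud and Vento \cite{RV} and Molinet and Pilod \cite{MP} were followed by that of Herr and Kinoshita \cite{HK}, who obtained $s>-1/2$. When $k\ge2$, Gr\"unrock \cite{G1,G2} obtained $s>3/2-2/k$. For the $L^2$-critical equation in two dimensions, which is cubic, Kinoshita \cite{Ki} proved well-posedness for $s\ge1/4$. Correia and Kinoshita \cite{CK} then reached the critical scaling in a space adapted to the dispersion relation. All these arguments use the multilinear structure of the nonlinearity, which \eqref{ivp} does not have.

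The study of \eqref{ivp} was begun by Linares and Ramos \cite{LR}. They proved local well-posedness with a Lipschitz flow for $3/4<s<1$. For $1\le s<2$ they obtained existence and uniqueness, with continuous dependence in a weaker norm. They also constructed global $H^1$ solutions below the mass of the ground state, and used solitary waves to show that the flow is not uniformly continuous in $L^2$. To our knowledge these are the best results available. Klein, Roudenko and Stoilov \cite{KRS}, who study \eqref{ivp} numerically, ask for a full well-posedness theory.

We determine the exact range of $s$. In our main result, $X^{s,b}_T$ is the Bourgain space recalled in Section 2, and $X_T^{1/4,1/2+}=\bigcup_{b>1/2}X_T^{1/4,b}$.

\begin{theorem}\label{thm-lwp}
For every $R>0$ there is $T=T(R)>0$ with the following property. Let $1/4\le s<29/6$, and let $u_0\in H^s(\R^3)$ be real with $\|u_0\|_{H^{1/4}}\le R$. Then \eqref{ivp} has a unique solution
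\[
u\in C([0,T];H^s(\R^3))\cap X^{1/4,1/2+}_T .
\]
On sets of such data that are bounded in $H^s$, the map $u_0\mapsto u\in C([0,T];H^s)$ is H\"older continuous. It is Lipschitz continuous if $s<4/3$.
\end{theorem}

Neither end of this range can be improved.

\begin{theorem}\label{thm-low}
Let $s<1/4$ and $T,R>0$. There are real Schwartz functions $u_{0,n}$, $\tilde u_{0,n}$, of $H^s$ norm at most $R$, whose solutions $u_n,\tilde u_n$ exist on $[0,T]$ and satisfy
\[
\lim_{n\to\infty}\|u_{0,n}-\tilde u_{0,n}\|_{H^s}=0,\qquad \liminf_{n\to\infty}\|u_n(T)-\tilde u_n(T)\|_{H^s}>0 .
\]
\end{theorem}

\begin{theorem}\label{thm-high}
Let $u_0\in C_c^\infty(\R^3)$ be real, with $u_0(0)=0$ and $\partial_xu_0(0)>0$. Then \eqref{ivp} has no real solution in $C([0,T];H^{29/6}(\R^3))$, for any $T>0$.
\end{theorem}

Since the existence time depends only on the $H^{1/4}$ norm, the global result of \cite{LR} extends to higher regularity. Let $Q$ be the ground state of $\Delta Q-Q+Q^{7/3}=0$.

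\begin{corollary}\label{cor-global}
If $1\le s<29/6$, $u_0\in H^s(\R^3)$ and $\|u_0\|_2<\|Q\|_2$, then the solution is global and belongs to $C(\R;H^s)\cap L^\infty(\R;H^1)$.
\end{corollary}

\begin{remark}
As in \cite{LR}, ill-posedness at low regularity means failure of uniform continuity. Theorem \ref{thm-low} rules out the usual contraction argument in $L^2$, even for small data, in contrast with the critical generalized KdV equation \cite{KPV}. We do not decide whether a merely continuous flow exists for $0\le s<1/4$, and we do not treat global existence below $H^1$.
\end{remark}

The index $1/4$ comes from the cone $|\eta|^2=3\xi^2$, where the Hessian of the phase $\xi(\xi^2+|\eta|^2)$ degenerates. Heuristically, a wave packet at frequency $N$ on this cone stays coherent for unit time if its frequencies lie in a box of size $N^{-1/2}\times N^{-1/2}\times1$. When normalized in $H^s$ it has amplitude $N^{-s-1/2}$, and the nonlinearity turns its phase by $N\cdot N^{-\frac43(s+\frac12)}=N^{(1-4s)/3}$. The planar analogue of this degeneracy is central in \cite{Ki,CK,Na}. To prove Theorem \ref{thm-low} we make the heuristic rigorous by the envelope approximation and small dispersion method of Christ, Colliander and Tao \cite{CCT}.

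For Theorem \ref{thm-lwp} we pair local smoothing with an estimate in a dual mixed norm, following \cite{KPV,RV,LR}. The new ingredient is Proposition \ref{prop-main}, which involves only the size of $|u|^{4/3}$ and loses exactly $1/4$ of a derivative on $u$. It rests on Strichartz estimates in which $x$ is the evolution variable. These deteriorate for waves of small $x$-frequency, and we recover the loss with a fractional power of a bilinear estimate.

At high regularity we work with $q=\Delta u+u^{7/3}$, a variant of Kato's device of differentiating in time \cite{Ka}. The number $29/6$ equals $p+5/2$ with $p=7/3$. Pineau and Taylor \cite{PT} found the threshold $p+5/2$ for Schr\"odinger equations with rough power nonlinearities, and our result agrees with the general principle that they propose.

\subsection*{Organization}
Section 2 contains the function spaces and the linear estimates. Theorem \ref{thm-lwp} is proved in Section 3 for $s<7/3$, and in Section 4 for the remaining $s$. Theorems \ref{thm-low} and \ref{thm-high} are proved in Section 5, and Corollary \ref{cor-global} in Section 6.

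\section{Preliminaries}

\subsection{Notation and basic definitions}
We write $z=(x,y)$, with dual variable $\zeta=(\xi,\eta)$, and
\[
\omega(\zeta)=\xi|\zeta|^2,\qquad U(t)=e^{it\omega(D)},\qquad \cL=\partial_t+\partial_x\Delta,\qquad F(u)=|u|^{4/3}u,\qquad G=F'.
\]
For real $a,a'$ we have
\begin{equation}\label{G}
|G(a)-G(a')|\lesssim(|a|+|a'|)^{1/3}|a-a'|,\qquad |G'(a)-G'(a')|\lesssim|a-a'|^{1/3}.
\end{equation}
Since $H^{1/4}\subset L^{7/3}$, the equation makes sense in distributions for $u\in C_tH^{1/4}$.

The numbers $L,M,N,\Lambda$ range over $\{1,2,4,\dots\}$, and $K$ ranges over $2^{\mathbb Z}$. The multiplier $P_{\le N}$ has a smooth radial symbol, equal to $1$ for $|\zeta|\le N$ and to $0$ for $|\zeta|\ge2N$. We put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$. A function has \emph{frequency $N$} if $N/2\le|\zeta|\le2N$ on its Fourier support ($|\zeta|\le2$ when $N=1$). It has \emph{modulation $\Lambda$} if $\langle\tau-\omega(\zeta)\rangle\le2\Lambda$ there. We also put
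\[
\cC=\{\zeta:\ \tfrac14|\zeta|\le|\xi|\le\tfrac34|\zeta|\},\qquad \delta_hf=f(\cdot-h)-f\quad(h\in\R^3).
\]
The set $\cC$ is a neighbourhood of the cone $|\eta|^2=3\xi^2$. Mixed norms are denoted by
\[
\|f\|_{\alpha,\beta}=\|f\|_{L^p_xL^q_{y,t}},\qquad \tfrac1p=\alpha,\quad \tfrac1q=\tfrac12-\beta .
\]
By H\"older's inequality, $\|f\|_{\alpha,\beta}$ is a log-convex function of $(\alpha,\beta)$.

The Bourgain space $X^{s,b}$ \cite{Bo} has the norm $\|\langle\zeta\rangle^s\langle\tau-\omega(\zeta)\rangle^b\widehat u\|_{L^2}$. Given $0<\eps\le1/100$, we set
\begin{gather*}
\theta=1-2\eps,\qquad b=\tfrac12+\tfrac\eps4,\qquad b'=\tfrac12-\tfrac\eps2,\\
X^s=X^{s,b},\qquad Y^s=X^{s,-b'},\qquad X_*=X^{0,b'}.
\end{gather*}
Constants may depend on $\eps$. A subscript $T$ denotes restriction to $[0,T]$. We have $X^s_T\subset C([0,T];H^s)$. Reflecting $U(-t)u$ in time and cutting off gives a linear extension operator $X^s_T\to X^s$. It is the same for all $s$, preserves real functions and commutes with translations in $z$. We use it tacitly whenever several norms of one function occur.

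For $T\le1$, the standard linear estimate \cite[Lemma 2.1]{GTV} reads
\begin{equation}\label{duhamel}
\|w\|_{X^\sigma_T}\lesssim\|w(0)\|_{H^\sigma}+T^{\eps/4}\|\cL w\|_{Y^\sigma_T}.
\end{equation}

\begin{lemma}\label{lem-linear}
Let $\cA w=\partial_x(Vw)$ or $\cA w=V\partial_xw$, and suppose that $\|\cA\|_{X^\sigma\to Y^\sigma}\le R$. For any $T>0$, the problem $\cL w+\cA w=f$, $w(0)=w_0$ has a unique solution in $X^\sigma_T$, and
\[
\|w\|_{X^\sigma_T}\le C(R,T)\big(\|w_0\|_{H^\sigma}+\|f\|_{Y^\sigma_T}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{duhamel}, the Duhamel map is a contraction on intervals whose length depends only on $R$. Cover $[0,T]$ by overlapping intervals of this length, and glue with a smooth partition of unity in $t$.
\end{proof}

Finally, we recall the transfer principle. Any $u\in X^0$ can be written as
\[
u=\int e^{it\lambda}U(t)\phi_\lambda\,d\lambda,\qquad \int\|\phi_\lambda\|_2\,d\lambda\lesssim\|u\|_{X^0}.
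\]
If $u$ has modulation $\Lambda$, the last integral is also $\lesssim\Lambda^{1/2}\|u\|_2$. The linear and bilinear estimates below therefore pass from free solutions to such functions.

\subsection{Linear estimates}
We use Gr\"unrock's estimate (\cite{G1}; see also \cite[Proposition 2.3]{LR})
\begin{equation}\label{L4}
\|U(t)\phi\|_{L^4(\R^4)}\lesssim\|\phi\|_2 .
\end{equation}
Part (i) of the next proposition is the local smoothing estimate of \cite{RV}. The decay $|t|^{-4/3}$ behind part (ii) goes back to \cite{LS}.

\begin{proposition}\label{prop-strichartz}
Let $\phi$ have frequency $N\ge2$, with $\|\phi\|_2=1$.
\begin{enumerate}
\item[(i)] $\|U(t)\phi\|_{L^\infty_xL^2_{y,t}}\lesssim N^{-1}$.
\item[(ii)] If $K\le|\xi|\le2K$ on the support of $\widehat\phi$, then $\|U(t)\phi\|_{L^2_xL^8_{y,t}}\lesssim N^{1/2}K^{-1/8}$.
\item[(iii)] If moreover $\widehat\phi$ vanishes on $\cC$, then $\|U(t)\phi\|_{L^2_xL^6_{y,t}}\lesssim N^{1/3}K^{-1/6}$.
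\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from the change of variables $\xi\mapsto\omega(\xi,\eta)$ and Plancherel's theorem, since $\partial_\xi\omega=3\xi^2+|\eta|^2\sim N^2$.

For (ii) and (iii), we may assume that $\widehat\phi$ is supported either in $\cC$ or in its complement. Replace $(\xi,\eta)$ by $(K\xi,N\eta)$ and $(x,y,t)$ by $(x/K,y/N,t/(KN^2))$. The phase becomes
\[
\omega_\rho=\xi|\eta|^2+\rho^2\xi^3,\qquad \rho=K/N\le2,
\]
and the frequencies satisfy $|\xi|\sim1$ and $\rho^2\xi^2+|\eta|^2\sim1$. Undoing this scaling multiplies an $L^2\to L^2_xL^q_{y,t}$ bound by $N^{1-4/q}K^{-1/q}$. So we need bounds that are uniform in $\rho$.

Let $a$ be a smooth cutoff to a slight enlargement of the rescaled frequency region, and put
\[
S(x)\phi(y,t)=\int e^{i(x\xi+y\cdot\eta+t\omega_\rho)}a\widehat\phi\,d\zeta,\qquad
k(x,y,t)=\int e^{i(x\xi+y\cdot\eta+t\omega_\rho)}a^2\,d\zeta .
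\]
As in (i), $S(x)$ is bounded from $L^2(\R^3)$ to $L^2_{y,t}$, uniformly in $x$. Up to a constant, $S(x)S(x')^*$ is convolution with $k(x-x',\cdot,\cdot)$. By the endpoint theorem of Keel and Tao \cite[Theorem 1.2]{KT}, a bound $|k|\lesssim|x|^{-m}$ with $m>1$ implies
\[
\|S(x)\phi\|_{L^2_xL^{2m/(m-1)}_{y,t}}\lesssim\|\phi\|_2 .
\]
It thus suffices to prove $|k|\lesssim\langle x\rangle^{-3/2}$ off $\cC$, and $|k|\lesssim\langle x\rangle^{-4/3}$ in $\cC$. When $|x|\gg|t|$, both follow by integration by parts in $\xi$. It remains to prove the same decay in $t$.

Off $\cC$, the determinant $\det D^2\omega_\rho=8\xi(3\rho^2\xi^2-|\eta|^2)$ is bounded away from zero. Stationary phase then gives $|k|\lesssim\langle t\rangle^{-3/2}$.

In $\cC$ we have $\rho\sim1$. Let $\psi(\xi)$ be a cutoff to $|\xi|\sim1$ with $\psi a=a$. Evaluating the Gaussian integral in $\eta$, we see that $k$ is the convolution in $z$ of a function bounded in $L^1$ with
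\[
\frac1t\int\frac{\psi(\xi)}{\xi}\,e^{i(x\xi+t\rho^2\xi^3-|y|^2/(4t\xi))}\,d\xi .
\]
The third derivative of this phase is $6t\rho^2+3|y|^2/(2t\xi^4)$, whose modulus is at least $6\rho^2|t|$. Van der Corput's lemma gives $|k|\lesssim|t|^{-4/3}$.
\end{proof}

The following bilinear estimates are of the type used in \cite{G1,MP}.

\begin{proposition}\label{prop-bilinear}
Let $\phi,\psi$ have frequencies $L,N$ and unit $L^2$ norms. Assume that $|\xi|\le2K\le2$ on the support of $\widehat\phi$. Then
\begin{equation}\label{bil1}
\|U(t)\phi\cdot\partial_xU(t)\psi\|_{L^2(\R^4)}\lesssim(KN)^{1/2}.
\end{equation}
If $\widehat\psi$ is supported in $\cC$ and $N\ge L\ge2^{10}$, then
\begin{equation}\label{bil2}
\|U(t)\phi\cdot\partial_xU(t)\psi\|_{L^2(\R^4)}\lesssim(KL)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By Plancherel and Cauchy--Schwarz, the square of the left side is controlled by
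\[
\sup_{\tau,\zeta}\int\xi_2^2\,\delta\big(\tau-\omega(\zeta_1)-\omega(\zeta_2)\big)\,d\eta_1\,d\xi_1,\qquad \zeta_2=\zeta-\zeta_1,
\]
where $\zeta_1$ and $\zeta_2$ lie in the two Fourier supports. For fixed $\xi_1$, the function $\omega(\zeta_1)+\omega(\zeta_2)$ is a polynomial in $\eta_1$ with leading part $\xi|\eta_1|^2$. So the $\eta_1$-integral of the Dirac mass is at most $\pi/|\xi|$.

On the part of $\psi$ where $|\xi_2|\ge4K$ we have $\xi_2^2/|\xi|\lesssim N$, which gives \eqref{bil1}. The rest of $\psi$ contributes $O(K)$ to the left side of \eqref{bil1}, by \eqref{L4}.

For \eqref{bil2}, the level sets in $\eta_1$ are circles or lines, so they have length $O(L)$ in the disc $|\eta_1|\le2L$. The gradient in $\eta_1$ has size $2|\xi_1\eta_1-\xi_2\eta_2|\gtrsim N^2$, because $|\xi_2\eta_2|\ge N^2/32$ and $|\xi_1\eta_1|\le4N$. The integral is therefore $\lesssim N^2\cdot K\cdot LN^{-2}$.
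\end{proof}

\begin{lemma}\label{lem-mixed}
Let $v$ have frequency $N$ and modulation $\Lambda$, with $\|v\|_2=1$. For $0\le\alpha\le1/2$ and $\beta\ge0$:
\begin{enumerate}
\item[(a)] $\|v\|_{\alpha,0}\lesssim N^{2\alpha-1}\Lambda^{1/2-\alpha}$;
\item[(b)] $\|\partial_xv\|_{\alpha,\beta}\lesssim N^{2\alpha+\beta}\Lambda^{1/2-\alpha+4\beta/3}$ if $\alpha\ge4\beta/3$;
\item[(c)] $\|\partial_xv\|_{\alpha,\beta}\lesssim N^{2\alpha+\beta/2}\Lambda^{1/2-\alpha+3\beta/2}$ if $\alpha\ge3\beta/2$ and $\widehat v$ vanishes on $\cC$.
\end{enumerate}
Let $u$ have frequency $L$, with $\|u\|_{X^0}=1$. Then:
\begin{enumerate}
\item[(d)] if $L\le2^{10}$, or if $|\xi|\ge1$ on the support of $\widehat u$, we have $\|u\|_{1/2,1/3}\lesssim L^{1/3}$ and $\|u\|_{3/8,1/4}\lesssim1$;
\item[(e)] if $L>2^{10}$ and $K\le|\xi|\le2K\le1$ on the support of $\widehat u$, we have $\|u\|_{1/2,3/10}\lesssim L^{3/10}K^{-3/20}$;
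\item[(f)] $\|\partial_xu\|_{1/2-\eps,1/2}\lesssim L^{2+\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded frequencies and modulation $\Lambda$, Bernstein's inequality gives $\|f\|_{\alpha,\beta}\lesssim\Lambda^\beta\|f\|_2$ when $0\le\alpha,\beta\le1/2$. This implies all the claims for such frequencies.

For the other frequencies we sum Proposition \ref{prop-strichartz} over $K\le2N$. This gives
\[
\|\partial_xU(t)\phi\|_{1/2,3/8}\lesssim N^{11/8}\|\phi\|_2,\qquad\text{and, off $\cC$,}\qquad\|\partial_xU(t)\phi\|_{1/2,1/3}\lesssim N^{7/6}\|\phi\|_2 .
\]
Transfer these bounds and Proposition \ref{prop-strichartz}(i) to $v$, at the cost of a factor $\Lambda^{1/2}$. Parts (a)--(c) follow by log-convexity from these bounds and the trivial one at $(\alpha,\beta)=(1/2,0)$. For instance, in (b) the points $(1/2,3/8)$, $(0,0)$, $(1/2,0)$ have the weights $8\beta/3$, $1-2\alpha$, $2\alpha-8\beta/3$.

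For the first bound in (d), we sum Proposition \ref{prop-strichartz}(iii) over $K\ge1$ off $\cC$. In $\cC$ we have $K\sim L$, and we interpolate $\|u\|_{1/2,3/8}\lesssim L^{3/8}$ with $\|u\|_{1/2,0}\le1$. The second bound follows from the first and $\|u\|_{0,0}\lesssim L^{-1}$.

In (e) the support avoids $\cC$, and we interpolate Proposition \ref{prop-strichartz}(iii) with $L^2$. For (f), apply Bernstein's inequality to $\partial_xU(t)\phi\in L^2_xL^8_{y,t}$. It costs $L^{5/8}$ in $(y,t)$ and $L^\eps$ in $x$.
\end{proof}

\section{The Cauchy problem for \eqref{ivp}: the case $s\in[1/4,7/3)$}

The local theory rests on the following estimate.

\begin{proposition}\label{prop-main}
If $v$ has frequency $N$, then
\[
\big\||u|^{4/3}\partial_xv\big\|_{1-\eps,0}\lesssim N^\theta\,\|u\|_{X^{1/4}}^{4/3}\,\|v\|_{X_*}.
\]
\end{proposition}

\begin{proof}
We split $v$ into dyadic modulations. Since $7/15+\eps<b'$, we may assume that $v$ has modulation $\Lambda$ and $\|v\|_2=1$, and prove the estimate with $\Lambda^{7/15+\eps}$ in place of $\|v\|_{X_*}$. Call the left side $I(u)$. Then $I(u)^{3/4}$ is a mixed Lebesgue norm of $u|\partial_xv|^{3/4}$, so it is subadditive in $u$.

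If $L\le2^{10}$ we keep $P_Lu$ whole. If $L>2^{10}$ we cut it sharply into the piece $|\xi|\ge1$ and the pieces $K\le|\xi|<2K$ with $K<1$. For pieces of the first two kinds we set $K=1$. We claim that each piece, again called $u$ and normalized in $X^0$, satisfies
\begin{equation}\label{piece}
I(u)\lesssim K^{1/60}\min(L/N,N/L)^{1/30}\,L^{1/3}N^\theta\Lambda^{7/15+\eps}.
\end{equation}
Raising \eqref{piece} to the power $3/4$ and summing over $K$ and $L$ proves the proposition.

\medskip
\noindent\emph{Case 1: $K=1$.} We use H\"older's inequality and Lemma \ref{lem-mixed}(b),(d). If $L\le N$, then
\[
I(u)\le\|u\|_{1/2,1/3}^{4/3}\|\partial_xv\|_{1/3-\eps,\,2/9}\lesssim L^{4/9}N^{8/9-2\eps}\Lambda^{25/54+\eps}=\Big(\frac LN\Big)^{1/9}L^{1/3}N^\theta\Lambda^{25/54+\eps}.
\]
If $L>N$, then
\[
I(u)\le\|u\|_{3/8,1/4}^{4/3}\|\partial_xv\|_{1/2-\eps,\,1/3}\lesssim N^{4/3-2\eps}\Lambda^{4/9+\eps}=\Big(\frac NL\Big)^{1/3}L^{1/3}N^\theta\Lambda^{4/9+\eps}.
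\]
Both bounds imply \eqref{piece}.

\medskip
\noindent\emph{Case 2: $K<1$.} Write $|u|^{4/3}|\partial_xv|=|u\,\partial_xv|^{1/3}\,|u|\,|\partial_xv|^{2/3}$. With $\alpha=\frac12-\frac32\eps$, H\"older's inequality gives
\[
I(u)\le\|u\,\partial_xv\|_{L^2}^{1/3}\,\|u\|_{1/2,3/10}\,\|\partial_xv\|_{\alpha,3/10}^{2/3}.
\]
Indeed, the exponents add up to $\frac16+\frac12+\frac23\alpha=1-\eps$ in $x$, and to $\frac16+\frac15+\frac2{15}=\frac12$ in $(y,t)$.

We apply Proposition \ref{prop-bilinear} to the first factor, Lemma \ref{lem-mixed}(e) to the second, and Lemma \ref{lem-mixed}(b) or (c) to the third. The total power of $K$ is $\frac16-\frac3{20}=\frac1{60}$. The total power of $\Lambda$ is at most $\frac16+\frac23(\frac9{20}+\frac32\eps)=\frac7{15}+\eps$. It remains to count the powers of $L$ and $N$. When $L\le N$, we first split $v$ according to $\cC$.
\begin{itemize}
\item If $L>N$, then \eqref{bil1} and (b) give
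\[
N^{1/6}L^{3/10}N^{13/15-2\eps}=(N/L)^{1/30}L^{1/3}N^\theta .
\]
\item If $L\le N$ and $\widehat v$ is supported in $\cC$, then \eqref{bil2} and (b) give
\[
L^{1/6}L^{3/10}N^{13/15-2\eps}=(L/N)^{2/15}L^{1/3}N^\theta .
\]
\item If $L\le N$ and $\widehat v$ vanishes on $\cC$, then \eqref{bil1} and (c) give
\[
N^{1/6}L^{3/10}N^{23/30-2\eps}\le(L/N)^{1/15}L^{1/3}N^\theta .
\]
\end{itemize}
This proves \eqref{piece}.
\end{proof}

Summing Lemma \ref{lem-mixed}(a) over modulations, we obtain, for $w$ of frequency $M$,
\begin{equation}\label{smoothing}
\|w\|_{\eps,0}\lesssim M^{-\theta}\|w\|_{X_*}.
\end{equation}
For a function $V$ on $\R^4$, let $[V]$ be the best constant such that
\begin{equation}\label{bracket}
\int_{\R^4}|V|\,|w|\,|\partial_xv|\le[V]\,\Big(\frac NM\Big)^\theta\|w\|_{X_*}\|v\|_{X_*}
\end{equation}
for all $M,N$ and all $w,v$ of frequencies $M,N$. This is a translation invariant norm, and it is monotone in $|V|$. Proposition \ref{prop-main} and \eqref{smoothing} give $[\,|u|^{4/3}]\lesssim\|u\|_{X^{1/4}}^{4/3}$. H\"older's inequality for the measure $|w||\partial_xv|\,dz\,dt$ then gives
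\begin{equation}\label{potential}
\big[\,|u_1|^{1/3}|u_2|\,\big]\lesssim\|u_1\|_{X^{1/4}}^{1/3}\|u_2\|_{X^{1/4}} .
\end{equation}

We apply this to the linearized equation.

\begin{proposition}\label{prop-linearized}
Let $0\le\sigma<\theta+1/3$ and $\bar\sigma=\max(\sigma,1/4)$. For real $u$,
\[
\|\partial_x(G(u)w)\|_{Y^\sigma}\lesssim\|u\|_{X^{\bar\sigma}}^{4/3}\|w\|_{X^\sigma}.
\]
\end{proposition}

The proof occupies the next two subsections. Note that $G(u)w\in L^1(\R^4)$, because $X^0\subset L^2\cap L^4$ by \eqref{L4}. By homogeneity we assume $\|u\|_{X^{\bar\sigma}}=\|w\|_{X^\sigma}=1$. We put
\[
a_M=\|P_Mu\|_{X^0},\qquad c_M=\|P_Mw\|_{X^0}.
\]
Fix $N$, and let $u'=P_{\le N}u$ and $w'=P_{\le N}w$. Then $\|w'\|_{X^{1/4}}\lesssim N^{\bar\sigma-\sigma}$. We decompose
\[
G(u)w=\underbrace{G(u)(w-w')+(G(u)-G(u'))w'}_{A_N}+\underbrace{G(u')w'}_{B_N}.
\]
We must bound $N^\sigma\|P_N\partial_xA_N\|_{Y^0}$ and $N^\sigma\|P_N\partial_xB_N\|_{Y^0}$ in $\ell^2_N$. By duality, the $Y^0$ norms are estimated by testing against functions $v$ of frequency $N$ with $\|v\|_{X_*}\le1$.

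\subsection{Analysis of high frequencies}
In $A_N$ we move $\partial_x$ onto $v$. By \eqref{G},
\[
|A_N|\lesssim\sum_{M>N}\Big(|u|^{4/3}\,|P_Mw|+(|u|+|u'|)^{1/3}|w'|\,|P_Mu|\Big).
\]
Hence \eqref{bracket} and \eqref{potential} give
\[
N^\sigma\|P_N\partial_xA_N\|_{Y^0}\lesssim\sum_{M>N}\Big(\frac NM\Big)^\theta\big(N^\sigma c_M+N^{\bar\sigma}a_M\big).
\]
This is bounded in $\ell^2_N$ by Schur's test.

\subsection{Analysis of low frequencies}
In $B_N$ we carry out the differentiation:
\[
H:=\partial_xB_N=V_1\,\partial_xw'+V_2\,\partial_xu',\qquad V_1=G(u'),\quad V_2=G'(u')w'.
\]
By \eqref{potential}, $[V_1]\lesssim1$ and $[V_2]\lesssim N^{\bar\sigma-\sigma}$. We now use \eqref{bracket} with the test function as the undifferentiated factor, and find
\[
N^\sigma\|P_NH\|_{Y^0}\lesssim\sum_{M\le N}\Big(\frac MN\Big)^\theta\big(N^\sigma c_M+N^{\bar\sigma}a_M\big).
\]
This is bounded in $\ell^2_N$ if $\sigma<\theta$. It also handles $N=1$ for every $\sigma$.

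Now let $\theta\le\sigma<\theta+1/3$ and $N\ge2$, and put $\mu=\min(1,\sigma-1/4)$. Then
\[
\|\delta_hu'\|_{X^{1/4}}+\|\delta_hw'\|_{X^{1/4}}\lesssim\min(1,|h|^\mu).
\]
By \eqref{G} and \eqref{potential}, it follows that $[\delta_hV_1]+[\delta_hV_2]\lesssim|h|^{\mu/3}$. The kernel $k_N$ of $P_N$ has mean zero, so $P_NH=\int k_N(h)\,\delta_hH\,dh$. In $\delta_hH$, the difference falls either on a coefficient $V_j$ or on a differentiated factor. In the second case, the piece of frequency $M$ gains $M|h|$. Therefore
\[
N^\sigma\|P_NH\|_{Y^0}\lesssim N^\sigma\sum_{M\le N}\Big(\frac MN\Big)^\theta\Big(\frac MN+N^{-\mu/3}\Big)(a_M+c_M).
\]
The terms with $M/N$ are bounded in $\ell^2_N$ by Schur's test, since $\sigma<1+\theta$. The other terms sum to $O(N^{\sigma-\theta-\mu/3}\log N)$. The exponent is negative: for $\sigma\le5/4$ it is at most $11/12-\theta$, and for $\sigma>5/4$ it equals $\sigma-\theta-1/3$. This completes the proof of Proposition \ref{prop-linearized}. \qed

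\subsection{Conclusion}
We first record how the linearized operators depend on $u$.

\begin{lemma}\label{lem-holder}
Let $0<\sigma<\sigma_1$, and let $\cA$ be as in Lemma \ref{lem-linear}. Assume that $\cA$ has norm at most $R$ from $X^0$ to $Y^0$ and from $X^{\sigma_1}$ to $Y^{\sigma_1}$. Then
\[
\|\cA\|_{X^\sigma\to Y^\sigma}\lesssim_R[V]^\gamma\qquad\text{for some }\gamma=\gamma(\sigma,\sigma_1)>0 .
\]
\end{lemma}

\begin{proof}
Let $d=\max(M/N,N/M)$ and $c=\min(\sigma,\sigma_1-\sigma)$. The hypothesis and \eqref{bracket} give
\[
(N/M)^\sigma\|P_N\cA P_M\|_{X^0\to Y^0}\lesssim\min\big(Rd^{-c},[V]d^{1+\sigma}\big)\lesssim_R[V]^\gamma d^{-c/2}.
\]
Schur's test finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lwp} for $s<7/3$]
\emph{Existence and uniqueness.} We have
\[
F(u)-F(\tilde u)=(u-\tilde u)\int_0^1G(\tilde u+\lambda(u-\tilde u))\,d\lambda .
\]
Hence Proposition \ref{prop-linearized} gives
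\begin{equation}\label{lip}
\|\partial_x(F(u)-F(\tilde u))\|_{Y^{1/4}_T}\lesssim\big(\|u\|_{X^{1/4}_T}+\|\tilde u\|_{X^{1/4}_T}\big)^{4/3}\|u-\tilde u\|_{X^{1/4}_T}.
\end{equation}
Take $\eps=1/100$. By \eqref{duhamel} and \eqref{lip}, the Duhamel map of \eqref{ivp} is a contraction on a ball of radius $CR$ in $X^{1/4}_T$, for some $T=T(R)$. The solution also belongs to the spaces $X^{1/4}_T$ defined with any smaller $\eps$. From now on $\eps$ is as small as we need, and $[0,T]$ may be any interval on which the solutions belong to $X^{1/4}_T$.

Let $1/4\le\sigma<\theta+1/3$. By Lemma \ref{lem-linear} and Proposition \ref{prop-linearized}, any two solutions in $X^\sigma_T$ satisfy
\begin{equation}\label{diff}
\|u-\tilde u\|_{X^\sigma_T}\le C\|u_0-\tilde u_0\|_{H^\sigma},
\end{equation}
where $C$ depends on $T$ and on their $X^\sigma_T$ norms. The case $\sigma=1/4$ gives uniqueness.

\emph{Persistence of regularity.} Suppose that $u\in X^\sigma_T$, with $\sigma$ as above, and that $u_0\in H^{\sigma+\mu}$ with $0<\mu<1$. Applying \eqref{diff} to the translates of $u$, we get
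\[
\int_{\R^3}\|\delta_hu\|_{X^\sigma_T}^2\frac{dh}{|h|^{3+2\mu}}\lesssim\int_{\R^3}\|\delta_hu_0\|_{H^\sigma}^2\frac{dh}{|h|^{3+2\mu}}\lesssim\|u_0\|_{H^{\sigma+\mu}}^2 .
\]
By Plancherel's theorem, $u\in X^{\sigma+\mu}_T$. Start from $\sigma=1/4$ and repeat this at most three times. We find that, for $1/4\le s<\theta+4/3$, bounded sets of data in $H^s$ give bounded sets of solutions in $X^s_T$. Since $\eps$ is arbitrarily small, every $s<7/3$ is covered.

\emph{Dependence on the data.} For $s<4/3$, the Lipschitz bound is \eqref{diff}. Let $4/3\le s<\theta+4/3$. The function $w=\nabla(u-\tilde u)\in X^{s-1}_T$ solves
\[
\cL w+\partial_x(G(u)w)=-\partial_x(V\nabla\tilde u),\qquad V=G(u)-G(\tilde u).
\]
By \eqref{G}, \eqref{potential} and \eqref{diff},
\begin{equation}\label{Vsmall}
[V]\lesssim\|u_0-\tilde u_0\|_{H^{1/4}} .
\end{equation}
By Proposition \ref{prop-linearized}, we may apply Lemma \ref{lem-holder} with $\sigma=s-1$ and any $\sigma_1\in(s-1,\theta+1/3)$. So the right side of the equation is $O(\|u_0-\tilde u_0\|_{H^{1/4}}^\gamma)$ in $Y^{s-1}_T$. Lemma \ref{lem-linear} now gives H\"older continuity.
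\end{proof}

\section{The Cauchy problem for \eqref{ivp}: the case $s\in[7/3,29/6)$}

Put $q=\Delta u+F(u)$. Then $\partial_tu=-\partial_xq$, and formally
\begin{equation}\label{qeq}
\cL q+G(u)\,\partial_xq=0 .
\end{equation}
We will propagate $H^{s-2}$ regularity for $q$, and then recover $u$ by elliptic regularity.

\subsection{An a priori bound}
In the $L^2$ scale, $G(f)$ is almost half a derivative smoother than the H\"older exponent of $G$ suggests. Estimates of this kind are known; see \cite{BM}, \cite[Section 5.4]{RS} and \cite{PT}. We include a proof of the case we need.

\begin{lemma}\label{lem-comp}
If $0\le r<11/6$ and $f\in H^2(\R^3)$ is real, then $\|G(f)\|_{H^r}\lesssim\|f\|_\infty^{1/3}\|f\|_{H^2}$.
\end{lemma}

\begin{proof}
It suffices to prove the inequality for $f\in C_c^\infty(\R)$, since we can then apply it in each coordinate direction and use density. Choose a smooth $\chi\ge0$, supported in $[-1,1]$, with $\sum_j\chi(\cdot-j)^{4/3}=1$. Then $G(f)=\sum_jG(\chi(\cdot-j)f)$, and the supports have bounded overlap. So we may assume that $f$ is supported in $[-1,1]$.

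Let $1<p<3/2$, $\delta>0$ and $\rho=(f^2+\delta)^{1/2}$. Then
\[
|(\rho^{4/3})''|\lesssim\rho^{1/3}|f''|+\rho^{-2/3}|f'|^2 .
\]
Put $\Psi(a)=\int_0^a(\lambda^2+\delta)^{-p/3}d\lambda$. Since $2p/3<1$, we have $|\Psi(f)|\lesssim\rho^{1-2p/3}$. Integration by parts and H\"older's inequality give
\[
J:=\int\rho^{-2p/3}|f'|^{2p}=-(2p-1)\int\Psi(f)|f'|^{2p-2}f''\lesssim J^{1-1/p}\|\rho^{1/3}f''\|_p .
\]
Hence $\|(\rho^{4/3})''\|_p\lesssim\|\rho\|_\infty^{1/3}\|f''\|_2$. Letting $\delta\to0$, we obtain $\|G(f)\|_{W^{2,p}}\lesssim\|f\|_\infty^{1/3}\|f\|_{H^2}$. Finally, $W^{2,p}(\R)\subset H^{5/2-1/p}(\R)$, and $5/2-1/p\to11/6$ as $p\to3/2$.
\end{proof}

For $3/2<r<11/6$, functions in $H^r(\R^3)$ are multipliers on $H^\sigma$ for $|\sigma|\le r$. Since $\nabla F(f)=G(f)\nabla f$, it follows that
\begin{equation}\label{Fmap}
F:H^2\to H^2\quad\text{and}\quad F:H^3\to H^{1+r}\quad\text{are bounded on bounded sets.}
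\end{equation}
On these sets $F$ is also Lipschitz for the $L^2$ norm.

\begin{proposition}\label{prop-adjoint}
Let $0\le\sigma<\theta+11/6$. For real $u$,
\[
\|G(u)\partial_xq\|_{Y^\sigma}\lesssim\|u\|_{X^2}^{4/3}\|q\|_{X^\sigma}.
\]
\end{proposition}

\begin{proof}
Assume $\|u\|_{X^2}=1$, and fix $r\in(3/2,11/6)$ with $\sigma<\theta+r$. By \eqref{potential} and Lemma \ref{lem-comp}, the function $V=G(u)$ satisfies
\[
[V]+[\nabla V]+\|V\|_{L^2_tH^r}\lesssim1 .
\]
Let $c_M=\|P_Mq\|_{X^0}$, and let $v$ have frequency $N$ with $\|v\|_{X_*}\le1$. We estimate $I_{M,N}=|\int V\,\partial_xP_Mq\;v|$.

If $N/8\le M\le8N$, then $I_{M,N}\lesssim c_M$ by \eqref{bracket}.

If $M\ge16N$, we may replace $V$ by $V-P_{\le M/8}V$. By translation invariance, $[V-P_{\le M/8}V]\lesssim M^{-1}[\nabla V]$. Hence $I_{M,N}\lesssim M^{\theta-1}N^{-\theta}c_M$.

If $N\ge16M$, we may replace $V$ by $V-P_{\le N/8}V$. Lemma \ref{lem-mixed}(f) and \eqref{smoothing} give
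\[
I_{M,N}\le\|V-P_{\le N/8}V\|_{L^2}\,\|\partial_xP_Mq\|_{1/2-\eps,1/2}\,\|v\|_{\eps,0}\lesssim N^{-r-\theta}M^{2+\eps}c_M .
\]

Now multiply by $N^\sigma$ and sum over $M$. The first range is bounded in $\ell^2_N$ by $C\|q\|_{X^\sigma}$. The other two contribute at most
\[
C\big(N^{-1}+N^{\max(\sigma,2+\eps)-r-\theta}\log(2N)\big)\|q\|_{X^\sigma},
\]
which is square summable over dyadic $N$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-lwp} for $s\ge7/3$]
Choose $\eps$ so that $s-2<\theta+11/6$. By Section 3, $u\in X^2_T$. Thus $q\in C([0,T];L^2)$ and $\partial_tu\in C([0,T];H^{-1})$.

We first justify \eqref{qeq}. Lemma \ref{lem-comp} and interpolation show that $G(P_{\le N}u)\to G(u)$ in $C([0,T];H^1)$. We may therefore pass to the limit in the chain rule for $P_{\le N}u$. This gives $\partial_tF(u)=G(u)\partial_tu\in L^\infty_TH^{-1}$, and \eqref{qeq} follows. By \eqref{Fmap} we also have
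\[
U(-t)F(u)\in L^2(0,T;H^2)\cap H^1(0,T;H^{-1})\subset H^{2/3}(0,T;L^2).
\]
Hence $F(u)\in X^0_T$, and so $q\in X^0_T$.

Let $s_*=2$ if $s<4$, and $s_*=3$ if $s\ge4$. By \eqref{Fmap} and interpolation,
\begin{equation}\label{Fholder}
F:H^{s_*}\to H^{s-2}\quad\text{is bounded and H\"older continuous on bounded sets.}
\end{equation}
In particular $q(0)\in H^{s-2}$. By Proposition \ref{prop-adjoint} and Lemma \ref{lem-linear}, equation \eqref{qeq} has a solution in $X^{s-2}_T$ with this initial value, and solutions are unique in $X^0_T$. Therefore $q\in X^{s-2}_T$, with a bound depending only on $T$ and $\|u_0\|_{H^s}$.

For two solutions we have
\[
\cL(q-\tilde q)+G(u)\partial_x(q-\tilde q)=-V\partial_x\tilde q,\qquad V=G(u)-G(\tilde u).
\]
Apply Lemma \ref{lem-holder} with $\sigma=s-2$ and $\sigma_1\in(s-2,\theta+11/6)$, and then use \eqref{Vsmall}, \eqref{Fholder} and Lemma \ref{lem-linear}. This shows that $u_0\mapsto q\in C([0,T];H^{s-2})$ is H\"older continuous on bounded sets.

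Finally, $\Delta u=q-F(u)$. By \eqref{Fholder}, the conclusions of the theorem in $H^{s_*}$ imply those in $H^s$. This settles $s<4$. In particular it settles $s=3$, which in turn gives $4\le s<29/6$.
\end{proof}

\section{Ill-posedness outside the range $[1/4,29/6)$}

\subsection{The case $s<1/4$}
We fix $\eps=1/100$ and begin with a stability statement.

\begin{lemma}\label{lem-stab}
Let $v_n$ be real and bounded in $X^{1/4}_T$, and suppose that $\cL v_n+\partial_xF(v_n)\to0$ in $Y^{1/4}_T$. For large $n$, the solution $u_n$ of \eqref{ivp} with $u_n(0)=v_n(0)$ exists on $[0,T]$, and $u_n-v_n\to0$ in $X^{1/4}_T$.
\end{lemma}

\begin{proof}
Call the error $e_n$. We solve $\cL w+\partial_x(F(v_n+w)-F(v_n))=-e_n$ with $w(0)=0$. By \eqref{duhamel} and \eqref{lip}, this can be done by contraction in the unit ball of $X^{1/4}$, on an interval $I$ of length independent of $n$, as long as $w(\inf I)$ and $e_n$ are small. The solution is then bounded by $C(\|w(\inf I)\|_{H^{1/4}}+\|e_n\|_{Y^{1/4}_T})$. A fixed number of overlapping steps covers $[0,T]$.
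\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-low}]
Let $\zeta_N=N(1,\sqrt3,0)$. The Hessian of $\omega$ at $\zeta_1$ annihilates $e_0=(1,-\sqrt3,0)$. For $0<\nu\le1$, let $B$ be the symmetric matrix that equals $\nu$ on $\R e_0$ and $\nu N^{-1/2}$ on $e_0^\perp$. Then $\det B=\nu^3N^{-1}$, and
\begin{align*}
p(\kappa)&:=\omega(\zeta_N+B\kappa)-\omega(\zeta_N)-\nabla\omega(\zeta_N)\cdot B\kappa\\
&=\tfrac N2\,D^2\omega(\zeta_1)B\kappa\cdot B\kappa+\omega(B\kappa)
\end{align*}
is a real cubic polynomial whose coefficients are $O(\nu^2)$, uniformly in $N$. For a function $g(Z,t)$ and an integer $k\ge1$, put
\[
W_kg(z,t)=g\big(B(z+t\nabla\omega(\zeta_N)),t\big)\,e^{ik(\zeta_N\cdot z+t\omega(\zeta_N))}.
\]
Then $\cL W_1g=W_1(\partial_tg-ip(D)g)$. For $\sigma\ge0$ and fixed $t$,
\begin{equation}\label{Wk}
\|W_kg\|_{H^\sigma}\lesssim\nu^{-3/2}N^{1/2}\big((kN)^\sigma\|g\|_2+\|g\|_{H^\sigma}\big).
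\end{equation}

Next we expand $F(\cos\vartheta)=\sum_{k\text{ odd}}c_k\cos k\vartheta$. Here $c_1>0$. Also $|c_k|\lesssim k^{-3}$, since the third derivative of $F(\cos\vartheta)$ is integrable. With $g_k(\Phi)=|\Phi|^{7/3-k}\Phi^k$, we have
\begin{equation}\label{harm}
F(\re W_1\Phi)=\sum_{k\text{ odd}}c_k\re W_k\,g_k(\Phi).
\end{equation}
The maps $g_k$ are $C^2$, with $|D^jg_k(\Phi)|\lesssim k^j|\Phi|^{7/3-j}$ for $j\le2$. Since $\|\nabla\Phi\|_4^2\lesssim\|\Phi\|_\infty\|\Phi\|_{H^2}$, interpolation gives
\begin{equation}\label{gk}
\|g_k(\Phi)\|_{H^\sigma}\lesssim k^\sigma\|\Phi\|_\infty^{4/3}\|\Phi\|_{H^2},\qquad0\le\sigma\le2 .
\end{equation}

\medskip
\noindent\emph{Step 1: the envelope.} Let $\phi(Z)=e^{-|Z|^2}$ and $a\ge1$, and consider
\begin{equation}\label{env}
\partial_t\Phi=ip(D)\Phi-ic_1g_1(\Phi),\qquad\Phi(0)=a\phi .
\end{equation}
By \eqref{gk}, this problem is locally solvable in $H^2$, by contraction in a ball of $L^\infty_tH^2$ with the metric of $L^\infty_tL^2$. Without the term $p(D)$, its solution would be the Schwartz function
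\[
\Phi^0_a(t)=a\phi\,e^{-ic_1t(a\phi)^{4/3}} .
\]
As long as $t\le T$ and $\|\Phi\|_\infty\le a+1$, Gronwall's inequality gives
\begin{equation}\label{envbounds}
\|\Phi(t)\|_{H^2}\le C(a,T),\qquad\|\Phi(t)-\Phi_a^0(t)\|_2\le C(a,T)\,\nu^2 .
\end{equation}
By interpolation, these bounds imply $\|\Phi-\Phi^0_a\|_\infty\lesssim_{a,T}\nu^{1/2}$. If $\nu$ is small in terms of $a$ and $T$, a continuity argument shows that $\Phi$ exists on $[0,T]$ and satisfies \eqref{envbounds}, uniformly in $N$.

\medskip
\noindent\emph{Step 2: the approximate solution.} Fix such $a$ and $\nu$. In this step constants may depend on $a,\nu,T$, but not on $N$. Let
\[
v=N^{-3/4}\re W_1\Phi .
\]
Then $\cL v=-N^{-3/4}\re W_1(ic_1g_1(\Phi))$. By \eqref{Wk}, $v(0)$ is bounded in $H^{1/4}$ and $\cL v$ is bounded in $L^2_TH^{1/4}$. So $v$ is bounded in $X^{1/4}_T$. By \eqref{harm},
\[
\cL v+\partial_xF(v)=c_1N^{-7/4}\re W_1\big(\mathbf b\cdot\nabla g_1(\Phi)\big)+\sum_{k\ge3\text{ odd}}c_k\re e_k,
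\]
where $\mathbf b$ is the first column of $B$ and $e_k=N^{-7/4}\partial_xW_kg_k(\Phi)$. By \eqref{Wk} and \eqref{gk}, the first term is $O(N^{-1})$ in $L^2_TH^{1/4}$, and $\|e_k\|_{L^2_TH^{1/4}}\lesssim k^{5/4}$. Since $\sum|c_k|k^{5/4}<\infty$, the whole error tends to $0$ in $Y^{1/4}_T$ provided that each $e_k$ does.

Fix $k\ge3$. By \eqref{env} and \eqref{envbounds}, $\Phi$ is bounded in $L^\infty_TH^2$ and $\partial_t\Phi$ is bounded in $L^\infty_TH^{-1}$. So $\Phi$ and $g_k(\Phi)$ are bounded in $C^{2/3}([0,T];L^2)$. Hence $g_k(\Phi)$ has an extension $g$ that is bounded in $H^{1/2}(\R;L^2)\cap L^2(\R;H^2)$. The Fourier variables $(\kappa,\lambda)$ of $g$ correspond to the following Fourier variables of $W_kg$:
\[
\zeta=k\zeta_N+B\kappa,\qquad\tau=4kN^3+\nabla\omega(\zeta_N)\cdot B\kappa+\lambda .
\]
If $|\kappa|+|\lambda|\le N^{1/2}$, then $\tau-\omega(\zeta)=4(k-k^3)N^3+O_k(N^{5/2})$. Otherwise, $(1+|\kappa|/N)^{5/2}\lesssim N^{-1/2}(|\lambda|+|\kappa|^4)$. Therefore, for large $N$,
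\[
\|e_k\|^2_{Y^{1/4}_T}\lesssim_k\int\frac{(1+|\kappa|/N)^{5/2}}{\langle\tau-\omega(\zeta)\rangle^{2b'}}\,|\widehat g|^2\,d\kappa\,d\lambda\lesssim_kN^{-6b'}+N^{-1/2}.
\]
By Lemma \ref{lem-stab}, the solution $u$ with $u(0)=v(0)$ exists on $[0,T]$ for large $N$, and
\begin{equation}\label{close}
\|u(T)-v(T)\|_{H^{1/4}}\to0\quad\text{as }N\to\infty .
\end{equation}

\medskip
\noindent\emph{Step 3: decoherence.} We apply this construction with $a=n^{3/4}$ and $\tilde a=(n+1)^{3/4}$, using the same $\nu$ and $N$. We have $\tilde a-a\le a/n$ and
\[
\|\Phi^0_a(T)-\Phi^0_{\tilde a}(T)\|_2\ge a\,(d-C/n),\qquad d:=\big\|\phi\,(1-e^{-ic_1T\phi^{4/3}})\big\|_2>0 .
\]
For large $n$, we use \eqref{envbounds} to fix $\nu=\nu(n)$ so that $\|\Phi(T)-\tilde\Phi(T)\|_2\ge ad/2$ for all $N$. Put
\[
m=a\,\nu^{-3/2}N^{s-1/4}.
\]
Since $\langle\zeta_N+B\kappa\rangle^s\lesssim N^s\langle\kappa\rangle^{|s|}$, the Schwartz functions $u(0)$ and $\tilde u(0)$ satisfy
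\begin{equation}\label{data}
\|u(0)\|_{H^s}+\|\tilde u(0)\|_{H^s}\le Cm,\qquad\|u(0)-\tilde u(0)\|_{H^s}\le Cm/n,
\end{equation}
where $C$ depends only on $s$.

Let $\Pi$ be the Fourier projection onto the ball $|\zeta-\zeta_N|\le N$, on which $N\le|\zeta|\le3N$. If $g$ is bounded in $H^2$, then
\[
\|\Pi\re W_1g\|_2=\nu^{-3/2}N^{1/2}\big(\tfrac12\|g\|_2+o(1)\big)\quad\text{as }N\to\infty .
\]
We use this with $g=\Phi(T)-\tilde\Phi(T)$. Together with \eqref{close} it gives, for $N$ large in terms of $n$,
\begin{equation}\label{apart}
\|u(T)-\tilde u(T)\|_{H^s}\gtrsim N^s\|\Pi(u-\tilde u)(T)\|_2\ge c\,m,\qquad c=c(s,T)>0 .
\end{equation}

\medskip
\noindent\emph{Step 4: superposition.} Since $s<1/4$, we have $m\to0$ as $N\to\infty$. Fix $N$ so large that \eqref{apart} holds and $m\le R/(4C)$. Then fix an integer $J$ with
\[
R/(4C)\le\sqrt J\,m\le R/(2C).
\]
Let $\Sigma_\ell f=\sum_{j=1}^Jf(x-j\ell,y)$. For $f\in H^s$ we have $\|\Sigma_\ell f\|_{H^s}\to\sqrt J\,\|f\|_{H^s}$ as $\ell\to\infty$.

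The functions $\Sigma_\ell u$ are bounded in $X^{1/4}_T$, and they solve the equation with the error $\partial_x(F(\Sigma_\ell u)-\Sigma_\ell F(u))$. By persistence of regularity, $u\in C([0,T];H^2)$. So $F(\Sigma_\ell u)-\Sigma_\ell F(u)$ is bounded in $L^\infty_TH^2$, by \eqref{Fmap}. It is also pointwise bounded by a constant times the sum of the products of two distinct translates of $|u|$. Hence it tends to $0$ in $L^2_TL^2$, and by interpolation in $L^2_TH^{5/4}$.

By Lemma \ref{lem-stab}, the solution with datum $\Sigma_\ell u(0)$ exists on $[0,T]$ for large $\ell$, and equals $\Sigma_\ell u+o(1)$ in $C([0,T];H^{1/4})$. The same holds for $\tilde u$. We take $u_{0,n}=\Sigma_\ell u(0)$ and $\tilde u_{0,n}=\Sigma_\ell\tilde u(0)$ with $\ell$ large. By \eqref{data} and \eqref{apart}, these data have $H^s$ norm at most $R$, their distance is at most $R/n$, and their solutions at time $T$ are at least $cR/(8C)$ apart.
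\end{proof}

\subsection{The case $s\ge29/6$}
The obstruction is the singularity of $F(u)$ at a simple zero of $u$, as in \cite{PT}. We average along the zero set, which makes the time derivative a term of lower order.

\begin{proof}[Proof of Theorem \ref{thm-high}]
Suppose that $u\in C([0,T];H^{29/6})$ is a real solution. Since $H^{29/6}\subset C^3_b$, the equation shows that $u$ is $C^1$ in $(z,t)$. By continuity, $u$ has a zero with $0<t<T$ at which $\partial_xu>0$. The implicit function theorem gives a small ball $O\subset\R^2\times(0,T)$, a function $\varphi\in C^1(O)$ and numbers $c,\rho>0$ such that, for $(y,t)\in O$,
\[
u(\varphi(y,t),y,t)=0,\qquad\partial_xu(x+\varphi(y,t),y,t)\ge c\quad\text{when }|x|\le\rho .
\]
For a bounded function $\chi$ with compact support in $O$, put
\[
A_\chi f(x)=\int\chi(y,t)\,f(x+\varphi(y,t),y,t)\,dy\,dt .
\]
Minkowski's inequality gives $\|A_\chi f\|_{H^\sigma(\R)}\lesssim\|f\|_{L^2_TH^\sigma(\R^3)}$ for $\sigma\ge0$.

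Take a nonzero $\chi\in C_c^\infty(O)$ with $\chi\ge0$, and let $h=A_\chi F(u)\in L^2(\R)$. Integration by parts in $t$ shows that
\[
A_\chi\partial_tu=-A_{\partial_t\chi}u-A_{\chi\partial_t\varphi}\partial_xu\in H^{23/6}(\R).
\]
Also $A_\chi\partial_x\Delta u\in H^{11/6}(\R)$. By the equation, $h'\in H^{11/6}$, and so $h\in H^{17/6}(\R)$.

On the other hand, for $|x|\le\rho$ we can write $u(x+\varphi,y,t)=x\,m(x,y,t)$, where
\[
m=\int_0^1\partial_xu(\lambda x+\varphi,y,t)\,d\lambda\ge c .
\]
The functions $m$, $\partial_xm$, $\partial_x^2m$ are bounded, and $\partial_x^3m$ is square integrable because $u\in L^2_TH^4$. Hence $h(x)=F(x)\mu(x)$ on $(-\rho,\rho)$, where $\mu=\int\chi\,m^{7/3}\,dy\,dt$ belongs to $H^3(-\rho,\rho)$ and is bounded below by a positive constant. It follows that $F=h/\mu$ belongs to $H^{17/6}$ near $0$.

Thus $F''$, which is a multiple of $\operatorname{sgn}(x)|x|^{1/3}$, belongs to $H^{5/6}$ near $0$. This is false, because $|F''(x)-F''(x')|^2|x-x'|^{-8/3}$ is homogeneous of degree $-2$ on $\R^2$, and so is not integrable at the origin.
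\end{proof}

\section{Conservation laws and global existence in $H^s$}

\begin{proof}[Proof of Corollary \ref{cor-global}]
If $u_0\in H^3$, then $u\in C([0,T];H^3)\cap C^1([0,T];L^2)$ and $q\in C([0,T];H^1)$. Integration by parts is then justified, and gives
\[
\frac d{dt}M(u)=-2\int u\,\partial_xq=0,\qquad\frac d{dt}E(u)=2\int q\,\partial_xq=0 .
\]
By continuous dependence in $H^1$, both quantities are conserved for all $H^1$ data. Weinstein's sharp Gagliardo--Nirenberg inequality \cite{W} states that
\[
\frac35\|f\|_{10/3}^{10/3}\le\Big(\frac{\|f\|_2}{\|Q\|_2}\Big)^{4/3}\|\nabla f\|_2^2 .
\]
So $\|u(t)\|_{H^1}$ stays bounded when $\|u_0\|_2<\|Q\|_2$. Theorem \ref{thm-lwp} can therefore be iterated in $H^s$ with a fixed time step. Negative times follow from the symmetry $(x,t)\mapsto(-x,-t)$.
\end{proof}

\end{document}
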